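\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pbar}{\overline P}
\newcommand{\phibar}{\overline\varphi}
\newcommand{\Qt}{\widetilde Q}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\Wd}{\mathcal W^{\downarrow}(\boldsymbol v)}

\title{Optimal Grading: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
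\citet{LiuLu} determine how a fixed vector of prizes should be assigned in an
all-pay contest to maximize expected total effort, both when the designer sees
only ranks and when she sees efforts. We give a short, self-contained proof of
their three theorems under their assumptions. The two optimality theorems
follow from the same one-line chain of inequalities. It rests on two
observations: ironing and prize feasibility are instances of one majorization
order, and pooling the prizes within grades has the same effect as pooling the
incentive returns. No extreme points, Stieltjes integrals, or conditions for
equality are needed. A comparison with the fully sorted contest then shows
that effort brackets implement the optimum.
\end{abstract}

\section{Introduction}\label{sec:intro}

A grading scheme decides which differences in performance are rewarded. When
the prizes are fixed in advance, a designer can tell two contestants apart, or
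she can place them in one grade and divide their prizes by lottery. Her choice
determines how hard they work.

\citet{MSS} study this choice when the rewards are status, and \citet{Goel}
studies it when the rewards are market values. \citet{LiuLu} solve it for an
arbitrary prize vector, with no regularity condition on virtual ability. If
only ranks are observed, the designer irons a finite sequence of rank
coefficients (their Theorem~1). If efforts are observed, she irons virtual
ability (Theorem~2), and a contest with effort brackets implements the result
(Theorem~3).

The two solutions look alike, but Liu and Lu prove them separately. The
rank-only proof classifies the extreme points of an ordered permutahedron. The
performance proof obtains two inequalities by Stieltjes integration by parts
and then checks that each binds. This paper replaces both by one argument.

Our first step is a single bound. Let $g$ be the incentive return at each
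position, $H$ the expected prize under full sorting, and $Q$ any feasible
monotone prize schedule. Let a superscript $D$ denote averaging within the
grades found by ironing $g$. Then
\begin{equation}\label{eq:line}
\int gQ\;\le\;\int g^DQ\;\le\;\int g^DH\;=\;\int gH^D .
\end{equation}
Both inequalities are one elementary fact: moving mass upward raises an
integral against a nondecreasing function. The equality holds for every
grading, because it does not matter which of two factors is averaged. The last
term is the value of a feasible design, so \eqref{eq:line} proves the bound
and its attainment together. Taking positions to be ranks gives Theorem~1, and
taking them to be ability quantiles gives Theorem~2.

Our second step concerns implementation. The optimal effort schedule may have
infinitely many flat parts and jumps. We avoid classifying the unused efforts
by observing that a passing effort outside the brackets wins no more than the
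fully sorted prize at the highest grade boundary it reaches.

\paragraph{Related literature.}
The theorems are Liu and Lu's, and the ingredients of our proof are known.
The two inequalities in \eqref{eq:line} go back to \citet{Myerson}, as does
Lemma~\ref{lem:IC}. The closest predecessor for the rank-only problem is
\citet{CHN}, who derive the optimal ironing by rank in position auctions where
weight may also be discarded. For the performance problem it is \citet{KMS},
who maximize linear functionals under a majorization constraint; see also
\citet{LM} and \citet{BHM}.

That ironing is itself a majorization was noted by \citet{GK} and developed by
\citet{BGS}. Lemma~\ref{lem:hardy} is a form of Hardy's lemma
\citep[Chapter~2]{BS}, and its proof slices a monotone function into level
sets, as do \citet{NS} and \citet{Augias}. The finite case of the equality in
\eqref{eq:line} appears in Liu and Lu's proof of their Theorem~1. Redrawing
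types within an interval is a device of \citet{HL}, and pooling all-pay bids
in intervals is due to \citet{CHS}.

Our contribution is the shorter route through these ingredients, together with
the treatment of deviations. Myerson's pattern of proof bounds the objective
and then verifies the conditions for equality. Here that verification
disappears, and the bound is proved once for both regimes. For the finite rank
program taken alone, the saving over \citet{CHN} is small. The larger savings
are in the performance regime and in needing only one proof.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:iron} proves
\eqref{eq:line}. Sections~\ref{sec:rank} and~\ref{sec:perf} apply it to the
two regimes, and Section~\ref{sec:end} concludes. Proofs not given in the text
are in the Appendix. No result from the papers above is assumed.

\section{Model}\label{sec:model}

\subsection{Contestants and prizes}

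Each of $N\ge2$ risk-neutral contestants privately draws an ability,
independently of the others, from a distribution $F$ with continuous density
$f>0$ on $[a,b]$, where $a>0$. Effort $e\ge0$ costs $e/t$ at ability $t$. The
prizes are $\bv=(v_1,\dots,v_N)$, with $v_1\ge\dots\ge v_N\ge0$ and $v_1>v_N$.
They must be matched one-to-one with the contestants. The designer maximizes
expected total effort.

\subsection{The two information regimes}

In \emph{Regime R}, the designer commits to a lottery over ways of attaching
the prizes to effort ranks, with ties broken uniformly. The expected prize
$w_j$ at rank $j$ must be weakly decreasing in $j$. Her choice set $\Wd$ thus
consists of the weakly decreasing vectors in the convex hull of the
permutations of $\bv$. Following Liu and Lu, we evaluate a nonconstant $\bw$
at its symmetric equilibrium in strictly increasing strategies, and a constant
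$\bw$ at zero effort. The optimal value is $V^{\mathrm R}$.

In \emph{Regime P}, the lottery over assignments may depend on the whole
effort profile. The value $V^{\mathrm P}$ is the supremum of expected total
effort over all such rules and all their Bayesian equilibria, including
asymmetric and mixed ones. Zero effort secures at least $v_N$. A direct
mechanism, which maps reported types to efforts and prizes, is accordingly
required to give every type utility at least $v_N$. This is the
\emph{zero-effort constraint}.

\subsection{Quantile notation and incentives}

For bounded measurable functions on $[0,1]$, write
\[
\ip gh=\int_0^1g(x)h(x)\dd x,\qquad T_g(y)=\int_y^1g(x)\dd x .
\]
Let $q=F^{-1}$. \emph{Virtual ability} is $\varphi(x)=q(x)-(1-x)q'(x)$, which
equals $t-(1-F(t))/f(t)$ at $t=q(x)$. Differentiation shows that
\begin{equation}\label{eq:tail}
T_\varphi(y)=(1-y)q(y),\qquad\text{so}\quad T_\varphi(0)=a .
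\end{equation}

When contestants are sorted by ability, quantile $x$ takes rank $j$ with
probability $p_j(x)=\binom{N-1}{j-1}x^{N-j}(1-x)^{j-1}$. Her expected prize is
\[
P(x;\bw)=\sum_{j=1}^Nw_jp_j(x)
=w_N+\sum_{k=1}^{N-1}(w_k-w_{k+1})\Pr(\text{fewer than $k$ rivals lie above }x).
\]
For nonconstant $\bw\in\Wd$, this is continuous and strictly increasing in
$x$, and it equals $w_N$ at $x=0$. Full sorting gives $\Pbar=P(\cdot\,;\bv)$.

Let $\Qt(t)$ and $E(t)$ be the expected prize and expected effort of type $t$.
Put $U(t)=\Qt(t)-E(t)/t$ and $Q(x)=\Qt(q(x))$. The pair $(\Qt,E)$ is
\emph{incentive compatible} if no type gains by imitating another, that is, if
\begin{equation}\label{eq:IC}
s\bigl(\Qt(t)-\Qt(s)\bigr)\le E(t)-E(s)\le t\bigl(\Qt(t)-\Qt(s)\bigr)
\qquad\text{for all }s<t .
\end{equation}

\begin{lemma}[Effort formula]\label{lem:IC}
The pair $(\Qt,E)$ is incentive compatible exactly when $\Qt$ is nondecreasing
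and
\begin{equation}\label{eq:effort}
E(t)=t\Qt(t)-\int_a^t\Qt(s)\dd s-aU(a)\qquad\text{for all }t.
\end{equation}
The contestant's ex ante expected effort is then $\ip\varphi Q-aU(a)$.
\end{lemma}

\section{A common ironing principle}\label{sec:iron}

Write $g\preceq\tilde g$ if $T_g\le T_{\tilde g}$ on $[0,1]$, with equality at
$0$. This is majorization, except that neither function has to be monotone.
Dropping that requirement lets one order describe both ironing and
feasibility.

\begin{lemma}[Hardy's lemma]\label{lem:hardy}
If $g\preceq\tilde g$ and $h:[0,1]\to\mathbb R$ is nondecreasing, then
$\ip gh\le\ip{\tilde g}h$.
\end{lemma}

\begin{definition}[Grading]
A \emph{grading} is a closed set $D\subseteq[0,1]$ of boundaries that contains
$0$ and $1$. Each component $(\ell,r)$ of its complement gives a \emph{pooled
grade} $[\ell,r)$, and each remaining point is a grade by itself. The function
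$g^D$ equals the mean of $g$ on each pooled grade and equals $g$ elsewhere.
\end{definition}

Averaging preserves the integral over each grade. Hence $T_{g^D}$ agrees with
$T_g$ on $D$ and follows the chord of $T_g$ across each pooled grade. Averaging
also satisfies the \emph{exchange identity}
\begin{equation}\label{eq:exchange}
\ip{g^D}h=\ip g{h^D}.
\end{equation}
Indeed, a pooled grade $I$ contributes $|I|^{-1}\int_Ig\int_Ih$ to each side,
and elsewhere both integrands are $gh$.

We say that $D$ \emph{irons} $g$ if $T_{g^D}$ is the least concave majorant of
$T_g$. In that case, let $\overline g$ be minus the right derivative of the
majorant (the left derivative at $1$). It is bounded and nondecreasing, it
equals $g^D$ almost everywhere, and $g\preceq\overline g$.

\begin{lemma}[Contact set]\label{lem:contact}
The set on which $T_g$ equals its least concave majorant is a grading that
irons $g$.
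\end{lemma}

\begin{proposition}[Ironing principle]\label{prop:iron}
If $D$ irons $g$, then every nondecreasing $Q\preceq H$ satisfies
\[
\ip gQ\le\ip{\overline g}Q\le\ip{\overline g}H=\ip g{H^D}.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:hardy} to $g\preceq\overline g$ with $h=Q$, and then to
$Q\preceq H$ with $h=\overline g$. The equality is \eqref{eq:exchange}.
\end{proof}

\section{Optimal grading with rank-only information}\label{sec:rank}

Define the rank coefficients and their partial sums by
\[
\beta_j=N\ip\varphi{p_j}-Na\one\{j=N\},\qquad B_k=\beta_1+\dots+\beta_k,
\qquad B_0=0 .
\]
The least concave majorant $\widehat B$ of the points $(k,B_k)$ is a polygonal
line whose corners are among those points. Let $0=k_0<k_1<\dots<k_L=N$ be its
endpoints and kinks, and set $\widehat\beta_j=\widehat B(j)-\widehat B(j-1)$.
The blocks $I_m=\{k_{m-1}+1,\dots,k_m\}$ are those computed by the
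pool-adjacent-violators algorithm, or PAVA \citep{BBBB}. Let
$\bw^{\mathrm{PAVA}}$ replace each $v_j$ by the mean prize of its block.

\begin{theorem}[Liu and Lu, Theorem 1]\label{thm:rank}
Every $\bw\in\Wd$ yields expected total effort $\bb\cdot\bw$. The vector
$\bw^{\mathrm{PAVA}}$ is optimal in $\Wd$, and
\[
V^{\mathrm R}=\widehat{\bb}\cdot\bv=\bb\cdot\bw^{\mathrm{PAVA}}
=\sum_{m=1}^L\frac1{|I_m|}\Bigl(\sum_{j\in I_m}\beta_j\Bigr)
\Bigl(\sum_{j\in I_m}v_j\Bigr).
\]
\end{theorem}

The proof reads vectors as step functions and applies
Proposition~\ref{prop:iron} with returns $\bb$ and prizes $\bv$.

\section{Optimal grading with performance information}\label{sec:perf}

\subsection{Ironing in type space}

Let $G$ be the greatest convex minorant of $\Phi(x)=\int_0^x\varphi$, and let
$D=\{x:G(x)=\Phi(x)\}$. Since $T_\varphi=a-\Phi$, its least concave majorant is
$a-G$. By Lemma~\ref{lem:contact}, $D$ irons $\varphi$, and $\phibar$ is the
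right derivative of $G$, as in Liu and Lu. Every pooled grade has $r<1$. For
otherwise, by \eqref{eq:tail}, the majorant on $(\ell,1)$ would be the chord
$(1-x)q(\ell)$, which lies below $T_\varphi(x)=(1-x)q(x)$.

The \emph{graded assortative rule} ranks contestants by the grades of their
reported quantiles, breaks ties uniformly, and gives $v_j$ to rank $j$. Define
\[
Q^*=\Pbar^{\,D},\qquad \Qt^*=Q^*\circ F,\qquad
E^*(t)=t\Qt^*(t)-\int_a^t\Qt^*(s)\dd s-av_N .
\]
Liu and Lu also consider the relaxed value
\[
\overline V^{\mathrm P}=\sup\bigl\{N\ip\varphi Q-Nav_N:\
Q\text{ nondecreasing},\ Q\preceq\Pbar\bigr\}.
\]

\begin{theorem}[Liu and Lu, Theorem 2]\label{thm:perf}
We have
\begin{equation}\label{eq:value}
V^{\mathrm P}=\overline V^{\mathrm P}=N\ip\phibar\Pbar-Nav_N ,
\end{equation}
and $Q^*$ attains this value. The graded assortative rule induces $Q^*$. With
efforts $E^*$, it is incentive compatible, meets the zero-effort constraint,
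and is optimal among direct mechanisms with these properties. Type $a$ has
utility $v_N$ and exerts $a(Q^*(0)-v_N)$. Effort is constant within grades and
strictly increasing across them.
\end{theorem}

\subsection{Implementation by effort brackets}

Write $e^*(x)=E^*(q(x))$. In the \emph{graded all-pay contest}, the efforts
below $e^*(0)$ form a failing grade. Each pooled grade $[\ell,r)$ gives a
\emph{bracket} $[e^*(\ell),e^*(r))$ of efforts that count as equal. Every
other effort is a grade by itself.\footnote{Liu and Lu end the bracket at
$\lim_{x\downarrow r}e^*(x)$. This limit is $e^*(r)$, so the contests are the
same. By \eqref{eq:IC} it suffices to check that $Q^*$ is right-continuous at
$r$. This is clear if a pooled grade begins at $r$. Otherwise there are points
$d\in D$ arbitrarily close above $r$, and
$Q^*(r)=\Pbar(r)\le Q^*(x)\le\Pbar(d)$ for $r<x<d$.}
Contestants are ranked by effort grade, ties are broken uniformly, and rank
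$j$ receives $v_j$.

\begin{theorem}[Liu and Lu, Theorem 3]\label{thm:impl}
The strategy $E^*$ is a symmetric Bayesian equilibrium of the graded all-pay
contest. In it, all prizes are awarded, the interim prize is $Q^*$, type $a$
has utility $v_N$, and expected total effort is $N\ip\phibar\Pbar-Nav_N$.
\end{theorem}

\section{Discussion and conclusion}\label{sec:end}

The two grading problems are one problem with different inputs: the pair
$(g,H)$ in Proposition~\ref{prop:iron} is $(\bb,\bv)$ in Regime R and
$(\varphi,\Pbar)$ in Regime P. Table~\ref{tab:compare} records what this view
removes from the original proofs.

\begin{table}[ht]
\centering\small
\caption{The two proofs compared}\label{tab:compare}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.2\textwidth}
>{\raggedright\arraybackslash}p{0.45\textwidth}
>{\raggedright\arraybackslash}p{0.27\textwidth}@{}}
\toprule
Step & \citet{LiuLu} & This paper\\
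\midrule
Rank bound & Rado's theorem, classification of extreme points, Abel summation
& Lemma~\ref{lem:hardy}\\
Performance bound & Symmetrization, two Stieltjes integrations by parts
& Lemma~\ref{lem:hardy}\\
Attainment & A separate argument for each regime
& Identity \eqref{eq:exchange}\\
Passing efforts outside brackets & Cases for attained efforts, gaps, endpoints
of gaps, and the top & One comparison with $\Pbar$\\
\bottomrule
\end{tabular}
\end{table}

The argument never describes the feasible set. It needs only that any $k$
contestants receive at most the value of the $k$ best prizes, and that the
candidate can be carried out. Liu and Lu's classification of the extreme
points of $\Wd$ is of independent interest, but their theorems do not require
it, and we do not reprove it.

\appendix

\section{Proofs of the lemmas}

\subsection{Proof of Lemma~\ref{lem:IC}}

\begin{proof}
In terms of $u(t)=t\Qt(t)-E(t)=tU(t)$, condition \eqref{eq:IC} reads
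\[
(t-s)\Qt(s)\le u(t)-u(s)\le(t-s)\Qt(t)\qquad(s<t).
\]
This makes $\Qt$ nondecreasing and places $u(t)-u(a)$ between the lower and
upper Riemann sums of $\int_a^t\Qt$, which gives \eqref{eq:effort}.
Conversely, monotonicity and \eqref{eq:effort} imply the displayed
inequalities. By Fubini's theorem,
\[
\int_a^bE\,f\dd t=\int_a^b\bigl[tf(t)-(1-F(t))\bigr]\Qt(t)\dd t-aU(a)
=\ip\varphi Q-aU(a).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hardy}}

\begin{proof}
Write $h(x)=h(0)+\int_{h(0)}^{h(1)}\one\{h(x)>z\}\dd z$. For
$h(0)\le z<h(1)$, the set $\{h>z\}$ is an interval from some $\theta(z)$ to
$1$. Since $\tilde g-g$ has integral zero, Fubini's theorem gives
\[
\ip{\tilde g-g}h=\int_{h(0)}^{h(1)}
\bigl(T_{\tilde g}-T_g\bigr)(\theta(z))\dd z\ge0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:contact}}

\begin{proof}
Let $\widehat T$ be the majorant and let $M=\sup|g|$. The lines $T_g(0)+My$
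and $M(1-y)$ lie above $T_g$, hence above $\widehat T$. So $\widehat T$ meets
$T_g$ at $0$ and $1$ and is continuous there, as it is in the interior by
concavity. The contact set $D$ is therefore a grading. Near a point outside
$D$, a short chord of $\widehat T$ lies above $T_g$. Substituting that chord
leaves a concave majorant, so by minimality $\widehat T$ is affine there. Thus
$\widehat T$ agrees with $T_g$ on $D$ and is affine across each pooled grade,
which means that $\widehat T=T_{g^D}$.
\end{proof}

\section{Proof for rank-only grading}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
\emph{Step 1: equilibrium effort.}
Let $\bw\in\Wd$ be nonconstant. In a symmetric strictly increasing
equilibrium, $Q=P(\cdot\,;\bw)$. Type $a$ receives $w_N$, which zero effort
also secures, so $U(a)=w_N$ and \eqref{eq:effort} determines $E$. Conversely,
this $E$ is incentive compatible and starts at zero, and by \eqref{eq:IC} it
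is continuous and strictly increasing. Any deviation therefore imitates a type
or exceeds $E(b)$ without improving on its prize, so $E$ is an equilibrium. By
Lemma~\ref{lem:IC}, expected total effort is
$N\ip\varphi{P(\cdot\,;\bw)}-Naw_N=\bb\cdot\bw$. For constant $\bw$ this
expression is zero by \eqref{eq:tail}, as required.

\emph{Step 2: optimality.}
For $\bz\in\mathbb R^N$, let $\sigma_{\bz}$ equal $z_j$ on
$[1-\frac jN,1-\frac{j-1}N)$ and $z_1$ at $1$. Then
$N\ip{\sigma_{\bz}}{\sigma_{\bz'}}=\bz\cdot\bz'$, and
$s\mapsto NT_{\sigma_{\bz}}(1-s/N)$ interpolates the partial sums of $\bz$
linearly. Each $\bw\in\Wd$ has the same total as $\bv$ and no larger partial
sums, because this is true of every permutation of $\bv$. So $\sigma_{\bw}$ is
nondecreasing and $\sigma_{\bw}\preceq\sigma_{\bv}$.

The chords joining the points $(k_m,B_{k_m})$ form $\widehat B$. Hence the
grading $\{1-k_m/N:0\le m\le L\}$ irons $\sigma_{\bb}$, with
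$\overline{\sigma_{\bb}}=\sigma_{\widehat{\bb}}$. Averaging $\sigma_{\bv}$ over
its grades gives $\sigma_{\bw^{\mathrm{PAVA}}}$ on $[0,1)$.
Proposition~\ref{prop:iron} now says that
\[
\bb\cdot\bw\le\widehat{\bb}\cdot\bv=\bb\cdot\bw^{\mathrm{PAVA}} .
\]
Finally, $\bw^{\mathrm{PAVA}}$ is weakly decreasing and results from shuffling
the prizes uniformly within blocks, so it lies in $\Wd$. Summing
$\bb\cdot\bw^{\mathrm{PAVA}}$ block by block gives the last formula.
\end{proof}

\section{Proofs for performance-contingent grading}

\subsection{Proof of Theorem~\ref{thm:perf}}

\begin{proof}
\emph{Step 1: the upper bound.}
Take any equilibrium of any rule, or any incentive compatible direct mechanism
that meets the zero-effort constraint. Each contestant $i$ can imitate her
other types and has $U_i(a)\ge v_N$. By Lemma~\ref{lem:IC}, the mean
$Q=\frac1N\sum_iQ_i$ is nondecreasing, and expected total effort is at most
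$N\ip\varphi Q-Nav_N$.

Now $NT_Q(y)$ is the expected total prize of the contestants with quantiles
above $y$. If there are $K$ of them, they receive at most $v_1+\dots+v_K$,
which is what full sorting gives them. At $y=0$ they receive everything. So
$Q\preceq\Pbar$, and expected total effort is at most
$\overline V^{\mathrm P}$. With Proposition~\ref{prop:iron}, we obtain
\begin{equation}\label{eq:chain}
V^{\mathrm P}\le\overline V^{\mathrm P}\le N\ip\phibar\Pbar-Nav_N
=N\ip\varphi{Q^*}-Nav_N .
\end{equation}

\emph{Step 2: the mechanism.}
The graded assortative rule can be run by redrawing each reported quantile
uniformly from its grade and sorting the redrawn values. The redrawn quantiles
of truthful rivals are again independent and uniform on $[0,1]$. A
contestant's expected prize is therefore the mean of $\Pbar$ over her grade,
which is $Q^*$.

Since $\Pbar$ is strictly increasing, $Q^*$ is constant within grades and
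strictly increasing across them, and $Q^*(0)\ge v_N$. By Lemma~\ref{lem:IC},
$(\Qt^*,E^*)$ is incentive compatible with $U(a)=v_N$. By \eqref{eq:IC}, $E^*$
is also constant within grades and strictly increasing across them. It starts
at $E^*(a)=a(Q^*(0)-v_N)\ge0$. Every type can imitate $a$ at no greater cost
than $a$ bears, so $U(t)\ge v_N$.

Thus Step 1 applies to this mechanism and gives $Q^*\preceq\Pbar$. By
Lemma~\ref{lem:IC}, its expected total effort is the last term of
\eqref{eq:chain}, so it is optimal and $Q^*$ attains $\overline V^{\mathrm P}$.
The next proof, which does not use the value of $V^{\mathrm P}$, shows that a
contest yields the same effort. Hence \eqref{eq:chain} holds with equality
throughout.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:impl}}

\begin{proof}
Because $e^*$ is constant within grades and strictly increasing across them,
the brackets are disjoint, and the bracket of $[\ell,r)$ contains $e^*(x)$
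exactly when $x\in[\ell,r)$. Play of $E^*$ therefore reproduces the graded
assortative rule and the outcome in Step 2 above. It remains to show that type
$t$ earns at most $U(t)$ from any effort $e$.

If $e<e^*(0)$, she alone fails and earns at most $v_N\le U(t)$. If $e$ is in
the bracket of $[\ell,r)$, she earns at most
$Q^*(\ell)-e^*(\ell)/t\le U(t)$.

Otherwise $e$ is a grade by itself. The set $A=\{x\in D:e^*(x)\le e\}$
contains $0$; let $y=\sup A$. Every rival with quantile $x>y$ exerts more than
$e$. This is clear for $x\in D$. If $x$ lies in a pooled grade $[\ell,r)$,
then $r>y$ gives $e<e^*(r)$, and since $e$ is outside the bracket,
$e<e^*(\ell)=e^*(x)$. All these rivals outrank her, so her expected prize is
at most $\Pbar(y)$. Each $x\in A$ is the lowest point of its grade, so
$\Pbar(x)\le Q^*(x)$ and
\[
\Pbar(x)-\frac et\le Q^*(x)-\frac{e^*(x)}t\le U(t).
\]
Letting $x\to y$ in $A$ gives $\Pbar(y)-e/t\le U(t)$.
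\end{proof}

\end{document}
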